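\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\vt}{\vartheta}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Sums of magnetic eigenvalues on convex domains]{Sums of magnetic Neumann eigenvalues are maximal on the disk among convex domains, in strong fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Among all convex plane domains, the disk is proved to be the unique maximizer of the sum of the first $n$ magnetic Neumann eigenvalues, normalized by $(\text{area})^3/(\text{moment of inertia})$, once the flux exceeds a threshold depending only on $n$. The inertia factor may even be raised to an arbitrarily small positive power. The Dirichlet analogue fails for every $n$ and every flux.

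For linear images of a rotationally symmetric domain, the inequality of Laugesen, Liang and Roy is strengthened to strict monotonicity under stretching, in every nonzero field. This settles its equality case for all $n$.
\end{abstract}

\maketitle

\section{\bf Introduction}

The energy levels of a charged particle, confined to a plane region in a perpendicular magnetic field, can seldom be computed. One looks instead for bounds that involve simple geometric data and become equalities for some extremal shape.

Laugesen, Liang and Roy \cite{LLR} found such a bound for sums of eigenvalues. Write $A$ for the area of $\Omega$, $I$ for its moment of inertia about the centroid, and $\mu_j(\Omega,B)$ for its Neumann eigenvalues in a field of strength $B$. They proved that for fixed flux $\beta$, the quantity
\begin{equation}\label{functional}
\big[\mu_1(\Omega,\beta/A)+\dots+\mu_n(\Omega,\beta/A)\big]\frac{A^3}{I}
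\end{equation}
is largest at $\Omega=D$ among the linear images of a domain $D$ with rotational symmetry of order at least $3$. The same holds for Dirichlet eigenvalues. In particular, the disk beats every ellipse. They determined the maximizers for $n=1$, and raised the problem of treating domains that are not linear images.

We solve that problem for convex domains in strong fields, and find all the linear maximizers for every $n$.

\begin{corollary}\label{cor}
Let $n\geq1$.

(i) There is a number $\beta_n$ such that, whenever $|\beta|\geq\beta_n$, disks are the only maximizers of \eqref{functional} among all bounded convex plane domains.

(ii) Let $\beta\neq0$ and let $D$ have rotational symmetry of order at least $3$. An invertible linear image $T(D)$ maximizes \eqref{functional} among such images only if $T$ is a multiple of an orthogonal map. The same is true for Dirichlet eigenvalues.
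\end{corollary}

Theorem~\ref{convex} below is stronger than part (i), since it retains only an arbitrarily small power of the inertia factor. Proposition~\ref{dirichlet} shows that part (i) has no Dirichlet version.

\subsection*{Prior work}
In zero field, Laugesen and Siudeja conjectured that the disk maximizes \eqref{functional} among convex domains \cite[Conjecture~4.2]{LS11}. Part (i) is the strong-field counterpart of that conjecture. Their proposed upper bound for the first Dirichlet eigenvalue was recently disproved by Ji \cite{Ji}.

The closest result for general shapes is the starlike bound of the same authors \cite{LS15}. For $\Omega=\{r<\rho(\theta)\}$ it gives $\sum_{j\le n}\mu_j(\Omega,B)\leq\max(G_0,G_1)\sum_{j\le n}\mu_j(\Omega^*,B)$ in every field. Here $\Omega^*$ is the disk of the same area, $G_0$ is the mean of $1+(\rho'/\rho)^2$, and $G_1\geq2\pi I/A^2$. In strong fields we remove the oscillation factor $G_0$, and replace $G_1$ by any positive power of $2\pi I/A^2$.

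For $n=1$, Fournais and Helffer \cite{FH19} asked whether $\mu_1(\Omega,B)\leq\mu_1(\Omega^*,B)$ on simply connected domains. Colbois, L\'ena, Provenzano and Savo \cite{CLPS24} proved this in weak fields; see also Kachmar and Lotoreichik \cite{KL}. For one fixed smooth domain, the curvature asymptotics of Helffer and Morame \cite{HM} give the inequality in strong fields, but with a threshold depending on the domain. Our threshold is uniform. It must therefore cope with corners, and with domains that differ from the disk by much less than any asymptotic remainder.

\subsection*{Method}
A competitor to the disk is first shown to be nearly circular. Then, in the spirit of Fuglede \cite{Fu}, we expand the energy to second order in the boundary perturbation. The expansion has to be uniform in the field and in the wavelength of the perturbation. A Riccati inequality for the half-plane (Lemma~\ref{riccati}) gives the second-order term its sign, and convexity controls the remainder (Lemma~\ref{cubic}). Part (ii) comes instead from a commutator identity.

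\subsection*{Open problems}
Our threshold is not explicit and depends on $n$. We do not know whether part (i) holds for every flux, which would include the conjecture in \cite{LS11}. Nor do we reach the exponent $\kappa=0$ in Theorem~\ref{convex}, which for $n=1$ is the Fournais--Helffer problem for convex domains in strong fields. The bound states in sectors found by Kachmar and Sundqvist \cite{KS} should be relevant there.

\section{\bf Assumptions and notation}

\subsection*{Eigenvalues}
The Planck constant is scaled to $1$. Put $F=\frac B2(-x_2,x_1)$. The Dirichlet eigenvalues $\lambda_j(\Omega,B)$ and Neumann eigenvalues $\mu_j(\Omega,B)$ belong to the form $\int_\Omega|(i\nabla+F)u|^2\,dx$ on $H^1_0$ and $H^1$, respectively. Adding $\sigma\int_{\partial\Omega}|u|^2\,ds$ with $\sigma>0$ gives the Robin eigenvalues $\rho_j(\Omega,B,\sigma)$. Domains are bounded, and are Lipschitz in the last two cases.

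The eigenvalues are unchanged by gauge transformations, rigid motions and $B\mapsto-B$, and they are positive when $B\neq0$ \cite[Appendix~A]{LLR}. Also $\mu_j(r\Omega,B/r^2)=r^{-2}\mu_j(\Omega,B)$, and likewise for $\lambda_j$. By the Rayleigh--Poincar\'e principle, the sum of the first $n$ eigenvalues is the least trace of the form on an $n$-dimensional subspace. Every minimizing subspace is spanned by eigenfunctions.

\subsection*{Geometric and Fourier notation}
Let
\[
G=2\pi I/A^2\geq1,
\]
so that $G=1$ only for disks. Write $D_R$ for the disk of radius $R$ about the origin. A $2\pi$-periodic function $f$ has mean $\av f$, Fourier coefficients $f_k$, and norms
\[
\|f\|^2=\av{|f|^2},\qquad \|f\|_{-1}^2=\sum_{k\neq0}|f_k|^2/k^2 .
\]
Positive constants $c,C$ may depend on $n$ and may change from line to line.

\section{\bf The main results}

\subsection*{Convex domains}

\begin{theorem}\label{convex}
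For each $n\geq1$ and $\kappa>0$ there exists $\beta_0=\beta_0(n,\kappa)$ with the following property. If $|\beta|\geq\beta_0$ and $\Omega$ is a bounded convex domain other than a disk, then
\[
\sum_{j=1}^n\mu_j(\Omega,\beta/A)<G(\Omega)^\kappa\sum_{j=1}^n\mu_j(\Omega^*,\beta/A).
\]
\end{theorem}

The proof occupies Sections~\ref{reduction}--\ref{second}. The choice of boundary condition is essential.

\begin{proposition}\label{dirichlet}
For each $n\geq1$, $\kappa>0$ and $\beta\in\R$, some smooth convex domain satisfies
\[
\sum_{j=1}^n\lambda_j(\Omega,\beta/A)>G(\Omega)^\kappa\sum_{j=1}^n\lambda_j(\Omega^*,\beta/A).
\]
\end{proposition}

\subsection*{Linear images}
For an invertible linear map $T$ put $b=\sqrt2/\|T^{-1}\|_{HS}$, using the Hilbert--Schmidt norm, and let
\[
E(T)=b^2\sum_{j=1}^n\lambda_j\big(T(D),B/|\det T|\big).
\]
The Neumann version of $E$ uses $\mu_j$, and the Robin version uses $\rho_j(T(D),B/|\det T|,\sigma/b)$. Theorems~3.1 and 3.2 of \cite{LLR} say that $E(T)\leq E(\Id)$, and identify the equality case when $n=1$.

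\begin{theorem}\label{linear}
Suppose $D$ has rotational symmetry of order at least $3$, and $B\neq0$. Let $n\geq1$, and impose any of the three boundary conditions. Then $E(T)<E(\Id)$ unless $T$ is a multiple of an orthogonal map. Moreover, if $S$ is a symmetric matrix that is not a multiple of $\Id$, then $E(e^{sS})$ is strictly decreasing for $s\geq0$.
\end{theorem}

\section{\bf The half-plane and the disk}

\subsection*{The half-plane}
We recall some facts from \cite[\S3.2]{FH10}. The lowest Neumann eigenvalue of $-d^2/dt^2+(t-\xi)^2$ on $(0,\infty)$ has a minimum $\Theta_0\in(0,1)$ with respect to $\xi$. It is attained only at $\xi_0=\sqrt{\Theta_0}$. The corresponding normalized ground state $\phi_0>0$ satisfies
\[
\int_0^\infty(t-\xi_0)^j\phi_0^2\,dt=0,\quad \Theta_0/2,\quad \phi_0(0)^2/6\qquad\text{for } j=1,2,3 .
\]
Expanding in powers of $t-\xi_0$, we deduce
\begin{equation}\label{moment}
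\int_0^\infty\big(t^2(t-\xi_0)-\Theta_0t\big)\phi_0^2\,dt=\phi_0(0)^2/6>0.
\end{equation}

\begin{lemma}\label{riccati}
For each $x>0$ there exist real functions $f_\pm\in C_c^\infty(\R)$ with $f_\pm(0)=1$ and
\begin{equation}\label{sdef}
s:=\sum_\pm\int_0^\infty\Big(f_\pm'^2+\big((t-\xi_0\pm x)^2-\Theta_0\big)f_\pm^2\Big)dt<2\xi_0x^2 .
\end{equation}
\end{lemma}

\begin{proof}
Rapidly decaying functions suffice, since they can be cut off. If $x\geq1/\xi_0$, take $f_\pm=e^{-xt}$. Then
\[
s=2x+\frac1{2x^3}-\frac{\xi_0}{x^2}<2x\leq2\xi_0x^2 .
\]

For smaller $x$, extend $\phi_0$ to $\R$ as a solution of $\phi_0''=(t^2-2\xi_0t)\phi_0$. It stays positive, because the coefficient is positive for $t<0$. The function $y=-\phi_0'/\phi_0$ satisfies $y'=y^2-t^2+2\xi_0t$ and $y(0)=0$. Take $f_\pm(t)=\phi_0(t\pm x)/\phi_0(\pm x)$. Integration by parts gives $s=y(x)+y(-x)$, and $s\geq0$ by the definition of $\Theta_0$. With $d=y(-x)-y(x)$ we have
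\[
s'=4\xi_0x-sd,\qquad d'=2x^2-\tfrac12(s^2+d^2).
\]
Since $d\sim2x^3/3$ and $s\sim2\xi_0x^2$, both are positive for small $x>0$. As long as $d$ remains positive, the first equation gives $s<2\xi_0x^2$. If $d$ had a first positive zero at some $x\leq1/\xi_0$, then $d'>2x^2-2\xi_0^2x^4\geq0$ there, which is impossible.
\end{proof}

\subsection*{The disk}
Take $B=1$. For real $m$ let $p(r)=m/r-r/2$, and consider the form
\[
q_m(\phi)=\int_0^R(\phi'^2+p^2\phi^2)\,r\,dr
\]
in $L^2(r\,dr)$, with no condition imposed at $r=R$. Let $\Sigma(R,\alpha)$ be the sum of the $n$ lowest eigenvalues as $m$ runs through $\alpha+\Z$. Thus $\Sigma(R,0)$ is the Neumann eigenvalue sum of $D_R$. Call a triple $(m,\mu,\phi)$ \emph{active} if $\phi$ is a real normalized eigenfunction of $q_m$ whose eigenvalue $\mu$ is at most the $n$th. Put
\[
t=R-r,\qquad \tau=\log(R/r),\qquad W=1+(R^2-r^2)/r .
\]
For $R\geq1$ one has
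\begin{equation}\label{weights}
\begin{gathered}
p=\frac Rrp(R)+\frac{W-1}2,\qquad p'=-1-\frac pr,\\
e^\tau\leq1+\frac{W-1}R\leq W,\qquad t\leq R\tau\leq W .
\end{gathered}
\end{equation}
For integer $m$, estimates like the following are familiar \cite{BPT,FH10,LSu}. We need them for real $m$.

\begin{lemma}\label{disk}
The following hold as $R\to\infty$, uniformly in $\alpha$ and over active triples.

(a) We have $\mu\to\Theta_0$ and $p(R)\to-\xi_0$. After a choice of sign, $\sqrt R\,\phi(R-t)\to\phi_0(t)$ in $C^1_{loc}[0,\infty)$. For every $N$,
\[
\int_0^RW^N(\phi^2+\phi'^2)\,r\,dr\leq C_N .
\]

(b) Orthogonal active eigenfunctions have distinct values of $m$, differing by at most a constant $K=K(n)$.

(c) If $R/R_0\to1$ and $\alpha=(R^2-R_0^2)/2$, then $|\Sigma(R,\alpha)-\Sigma(R_0,0)|\leq C|R-R_0|/R^2$.
\end{lemma}

\begin{proof}
(a) Use cutoffs of $\phi_0$ as trial functions, for $n$ consecutive values of $m$ with $p(R)=-\xi_0+O(1/R)$. This gives $\mu\leq\Theta_0+o(1)$. If $f(R)=0$ then
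\[
q_m(f)-\int f^2r\,dr=\int(f'-pf)^2r\,dr\geq0 .
\]
Since $\Theta_0<1$, the IMS localization formula shows that a fixed portion of the mass of $\phi$ lies within a fixed distance of $r=R$. As $\int p^2\phi^2r\,dr\leq\mu$, it follows from \eqref{weights} that $p(R)$ is bounded. Hence $m\sim R^2/2$, $|p|\leq CW$ and $p^2\geq cW^2-C$.

Testing the eigenvalue equation with $W^{2N}\phi$ gives
\[
q_m(W^N\phi)=\int\big(\mu+N^2(W'/W)^2\big)W^{2N}\phi^2\,r\,dr .
\]
The integrals converge because $\phi=O(r^m)$ at the origin. Since $|W'|/W\leq4+4W/R^2$, the term $p^2$ on the left absorbs the right side wherever $W$ is large. The weighted bound follows. By compactness, every subsequential limit of $\sqrt R\,\phi(R-t)$ is a normalized Neumann eigenfunction of some $-d^2/dt^2+(t-\xi)^2$, with eigenvalue at most $\Theta_0$. This forces $\xi=\xi_0$ and the limit $\pm\phi_0$.

(b) By (a), two active eigenfunctions with the same $m$ cannot be orthogonal. Put $j=\int p\phi^2\,dr$. Then
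\[
q_{m+k}(\phi)-\mu=2kj+k^2\int\phi^2\,\frac{dr}r=2kj+O(k^2/R^2).
\]
The left side is nonnegative for some $k\in\{1,\dots,n\}$, since otherwise $n$ eigenvalues would lie below $\mu$. The same is true for some $k\in\{-n,\dots,-1\}$. Thus $j=O(R^{-2})$. Applying the last display to the lowest eigenfunction shows that all active eigenvalues lie within $O(R^{-2})$ of one another.

Now put $\mathcal D=\int(\phi'^2-p^2\phi^2)\,dr/r$. Multiply the equation $-(r\phi')'+r(p^2-\mu)\phi=0$ by $2\phi'/r$ and by $2r\phi'$, and integrate by parts. We obtain
\begin{align}
(p(R)^2-\mu)\phi(R)^2&=2\mathcal D-2j,\label{id1}\\
R^2(p(R)^2-\mu)\phi(R)^2&=-2\mu-2\int r^2p\phi^2\,dr.\label{id2}
\end{align}
Since $\mathcal D=O(R^{-2})$, the first identity gives $p(R)^2=\mu+O(1/R)$. So the active values of $p(R)=m/R-R/2$, which are all close to $-\xi_0$, differ by $O(1/R)$.

(c) Eliminate the boundary term between \eqref{id1} and \eqref{id2}, and use $R^2-r^2=2rp-2Rp(R)$. This gives
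\begin{align*}
R^2\mathcal D=\int(R^2-r^2)p\phi^2\,dr-\mu&=\int(p^2\phi^2-\phi'^2)\,r\,dr-2Rp(R)j\\
&=-R^2\mathcal D+O(1/R).
\end{align*}
Hence $\mathcal D=O(R^{-3})$. Let $R$ vary with $m-R^2/2$ held fixed. By the Hadamard and Feynman--Hellmann formulas, an active branch satisfies
\[
\frac{d\mu}{dR}=R(p(R)^2-\mu)\phi(R)^2+2Rj=2R\mathcal D=O(R^{-2}).
\]
Along this path $\Sigma$ is locally a minimum of finitely many sums of smooth branches. Integrating proves (c).
\end{proof}

\section{\bf Proof of Theorem~\ref{convex}: reduction to nearly circular domains}\label{reduction}

Suppose the theorem fails, and rescale so that $B=1$. Write $S(\Omega)=\sum_{j\leq n}\mu_j(\Omega,1)$. There is then a sequence of convex domains $\Omega$, none of them a disk, with centroid $0$ and area $A=\pi R_0^2\to\infty$, such that
\begin{equation}\label{contra}
S(\Omega)\geq G^\kappa S(D_{R_0}).
\end{equation}
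We suppress the index of the sequence and pass freely to subsequences. Lemma~\ref{disk} gives $S(D_{R_0})\to n\Theta_0$.

\subsection*{Convergence to the disk}
First we show $S(\Omega)\leq n$, by a Kr\"oger-type averaging argument (compare \cite{CLPS23}). Let $P(x,y)$ be the kernel of the projection onto the lowest Landau level of $\R^2$. For each $x$,
\[
\int|P(x,y)|^2\,dy=\int|(i\nabla_x+F)P(x,y)|^2\,dy=\frac1{2\pi}.
\]
Let $u_j$ be orthonormal Neumann eigenfunctions, extended by zero, and put $c_j=\|Pu_j\|_{L^2}^2\in[0,1]$. Parseval's identity gives $\sum c_j=\sum\mu_jc_j=A/2\pi$. Once $A/2\pi\geq n$, it follows that $S(\Omega)/n\leq\sum\mu_jc_j/\sum c_j=1$.

Thus $G$ is bounded, by \eqref{contra}. The convex sets $\Omega/R_0$ then have bounded diameter, so they converge to a convex body of area $\pi$. Choose $n$ points at which the boundary of this body is differentiable. Seen from nearby boundary points, $\Omega$ converges locally to half-planes, and these points move infinitely far apart. The bottom of the Neumann spectrum of a half-plane is $\Theta_0$. Compactly supported trial functions therefore give $\mu_n(\Omega,1)\leq\Theta_0+o(1)$. Now \eqref{contra} forces $G\to1$, and the limit body is the unit disk.

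\subsection*{The tangent angle}
Let $L$ be the perimeter. Parametrize $\partial\Omega$ at constant speed, with
\[
\gamma'(\theta)=\frac L{2\pi}\,ie^{i\theta}e^{i\vt(\theta)} ,
\]
and choose the starting point so that $\av\vt=0$. By convexity, $\theta+\vt(\theta)$ is nondecreasing. Convergence to the disk gives $\eta:=\|\vt\|_\infty\to0$. Also $\vt\not\equiv0$.

\begin{lemma}\label{geometry}
We have $\|\vt\|_{-1}^2\leq C(G-1)$. Further, with $\varpi_{\pm1}=3/4$ and $\varpi_k=k^2/(k^2-1)$ for $|k|\geq2$,
\begin{equation}\label{isop}
\frac{L^2}{4\pi A}=1+\sum_{k\neq0}\varpi_k|\vt_k|^2+O(\av{|\vt|^3}).
\end{equation}
\end{lemma}

\begin{proof}
Write the boundary as $r=R_0e^{y(\varphi)}$, where $y$ and $y'$ tend uniformly to $0$. Since $\av{e^{2y}}=1$ and $G=\av{e^{4y}}$, we have $G-1\geq c\|y\|^2$.

Convexity gives $y''\leq2$. So if $y'(\varphi)=z$, then $y'$ has constant sign and modulus at least $|z|/2$ on an adjacent interval of length $|z|/4$. The mean of $|y|$ over that interval is at least $cz^2$. The Hardy--Littlewood maximal theorem now yields $\|y'\|^2\leq C\|y\|$.

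Consequently $d\theta/d\varphi=(2\pi R_0/L)e^y\sqrt{1+y'^2}$ differs from $1$ by $O(\|y\|)$ in $L^1$. Since $\vt=\varphi-\theta-\arctan y'$ has mean zero, it has a primitive of the form $-y+O(\|y\|)$. Thus $\|\vt\|_{-1}\leq C\|y\|$.

Next, the Fourier formula for area gives
\[
\frac{4\pi A}{L^2}=\sum_{k\neq-1}\frac{|(e^{i\vt})_k|^2}{k+1}.
\]
This is the mean over $\theta,\theta'$ of $e^{i(\vt(\theta')-\vt(\theta))}$ against the bounded kernel $\sum_{k\neq-1}e^{ik(\theta-\theta')}/(k+1)$. Taylor expansion of the exponential gives $1-\sum\varpi_k|\vt_k|^2+O(\av{|\vt|^3})$.
\end{proof}

\subsection*{The comparison disk}
Fix $\delta\in(0,1/2)$, to be chosen later. The $o(\cdot)$ terms below may depend on $\delta$. Split $\vt=\vt_{lo}+\vt_{hi}$ into the frequencies $|k|\leq\delta R_0$ and $|k|>\delta R_0$. Define $\ell\geq1$, $R$ and $\alpha$ by
\begin{equation}\label{ell}
\ell^2=1+\sum_{|k|>\delta R_0}\varpi_k|\vt_k|^2,\qquad R=\frac L{2\pi\ell},\qquad \alpha=\frac{R^2-R_0^2}2 .
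\end{equation}
Note that $R/R_0\to1$. The size of the perturbation will be measured by
\[
[\vt]^2=\sum_{k\neq0}\min\Big(\frac{k^2}{R^2},\frac R{|k|}\Big)|\vt_k|^2,\qquad \cN^2=\|\vt\|_{-1}^2+[\vt]^2 .
\]
We have $0<\cN\to0$.

\begin{lemma}\label{cubic}
Uniformly in $\sigma\in\R$,
\[
\av{|\vt(\cdot+\sigma)-\vt|^3}\leq(1+R^2\sigma^2)\,o(\cN^2).
\]
Also $\av{|\vt|^3}=R\,o(\cN^2)$ and $\ell^2-1=o(\cN)$.
\end{lemma}

\begin{proof}
Define $\tilde\vt$ by $\tilde\vt_k=e^{-k^2/R^2}\vt_k$, and put $\omega=\vt-\tilde\vt$. Then
\[
\|\tilde\vt\|_\infty\leq\eta,\qquad \|\tilde\vt'\|_\infty\leq C\eta R,\qquad \|\tilde\vt'\|\leq CR[\vt].
\]
Since $\vt'\geq-1$ as a measure, $\omega'\geq-\Lambda$ with $\Lambda=1+C\eta R$.

Let $\Psi$ be a primitive of $\omega$. If $\omega(\theta)=z$, then $|\Psi(\theta+\sigma)-\Psi(\theta)|\geq|z\sigma|/2$ for $\sigma$ between $0$ and $z/2\Lambda$. Hence
\[
|\omega(\theta)|^3\leq8\Lambda\int_\R|\Psi(\theta+\sigma)-\Psi(\theta)|^2\,\frac{d\sigma}{\sigma^2}.
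\]
Averaging over $\theta$ gives
\[
\av{|\omega|^3}\leq C\Lambda\sum_{k\neq0}\frac{|\omega_k|^2}{|k|}\leq C\Big(\eta+\frac1R\Big)[\vt]^2=o(\cN^2).
\]
The first two claims follow from this bound together with
\[
\av{|\tilde\vt(\cdot+\sigma)-\tilde\vt|^3}\leq2\eta\sigma^2\|\tilde\vt'\|^2,\qquad \av{|\tilde\vt|^3}\leq\eta\|\vt\|_{-1}\|\tilde\vt'\| .
\]
Lastly, $(\ell^2-1)^2\leq C_\delta\|\omega\|^4\leq C_\delta\,\eta\av{|\omega|^3}$.
\end{proof}

By \eqref{isop} and \eqref{ell}, we have $|R/R_0-1|\leq C(\|\vt_{lo}\|^2+\av{|\vt|^3})$. Cauchy--Schwarz gives $\|\vt_{lo}\|^2\leq R\|\vt\|_{-1}[\vt_{lo}]$. Lemmas~\ref{disk}(c) and \ref{cubic} therefore yield
\begin{equation}\label{compare}
\Sigma(R,\alpha)\leq S(D_{R_0})+C_1\|\vt\|_{-1}[\vt_{lo}]+o(\cN^2),
\end{equation}
where $C_1$ is independent of $\delta$.

\section{\bf Proof of Theorem~\ref{convex}: transplanting the eigenfunctions}

\subsection*{The map}
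We extend $\gamma$ into the disk by averaging on a scale proportional to the depth, in the manner of Beurling and Ahlfors \cite{BA}. Fix a real smooth function $\psi$ with $\psi(x)=e^{-x}$ for $x\geq0$ and $\psi(x)=0$ for $x\leq-1$. Put $\zeta=\ell e^{i\vt}$, so that $\gamma'=iRe^{i\theta}\zeta$ and $\zeta_{-1}=0$. On $D_R$ define
\[
\Phi(re^{i\theta})=\av\gamma+R\sum_{k\neq-1}\frac{\zeta_k}{k+1}\,\psi\big((k+1)\tau\big)e^{i(k+1)\theta}.
\]
Its boundary values are $\gamma$. We have $\Phi_\theta/r=ie^{i\theta}X$ and $\Phi_r=e^{i\theta}Y$, where
\begin{equation}\label{XY}
X=e^\tau\sum_k\zeta_k\psi((k+1)\tau)e^{ik\theta},\qquad Y=-e^\tau\sum_k\zeta_k\psi'((k+1)\tau)e^{ik\theta}.
\end{equation}
Since $\psi$ is a Schwartz function, each of $X$ and $Y$ has the form
\begin{equation}\label{kernel}
\int_\R K_\tau(\sigma)\zeta(\theta-\tau\sigma)\,d\sigma,\quad\text{with }\int K_\tau=1,\quad|K_\tau(\sigma)|\leq\frac{C_Ne^\tau}{(1+|\sigma|)^N}
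\end{equation}
for every $N$. Thus $X,Y=1+O(\eta)$ when $\tau\leq1$. The same holds when $\tau\geq1$, because then $X=Y=\sum_{k\geq0}\zeta_ke^{-k\tau}e^{ik\theta}$. So $D\Phi=\Id+O(\eta)$, and $\Phi$ is a bi-Lipschitz map of $D_R$ onto $\Omega$.

In the orthonormal polar frame, the pulled-back metric $g$ and the Jacobian $J$ are
\[
g_{11}=|Y|^2,\quad g_{22}=|X|^2,\quad g_{12}=-\operatorname{Im}(\overline YX),\quad J=\Real(\overline YX).
\]
Define
\[
a(r,\theta)=\frac1r\int_r^R\big(J(r',\theta)-1\big)r'\,dr' .
\]
The $1$-form $(r^2/2-ra-\alpha)\,d\theta$ has differential $J\,dx$, and its integral over $\partial D_R$ is $A$. It is therefore gauge equivalent to $\Phi^*F$ on the punctured disk.

Fix an active triple $(m,\mu,\phi)$ for $\Sigma(R,\alpha)$. Given a function $U$ on $D_R$, use this gauge equivalence and $\Phi$ to carry $Ue^{i(m-\alpha)\theta}/\sqrt{2\pi}$ to a function $u$ on $\Omega$. With $d\nu=r\,dr\,d\theta/2\pi$, we find
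\begin{equation}\label{F}
\int_\Omega\big(|(i\nabla+F)u|^2-\mu|u|^2\big)dx=\cF(U):=\int_{D_R}\big(\Pi\,g^{-1}\Pi^\dagger-\mu|U|^2\big)J\,d\nu,
\end{equation}
where $\Pi=\big(-iU_r,\,(p+a)U-iU_\theta/r\big)$.

Below, $W^C$ denotes a fixed absolute power of $W$. We use the norm
\[
\|U\|_*^2=\int W^N(|U|^2+|\nabla U|^2)\,d\nu ,
\]
with $N$ fixed and large enough for the estimates in Lemma~\ref{expand}. If $\|U\|_*<\infty$ then $u\in H^1(\Omega)$, since a point is removable for $H^1$.

\subsection*{Expansion of the coefficients}
Put $h=(g-\Id,a)$, so that $|h|\leq C\eta W$. By \eqref{kernel}, each of $|X|^2$, $|Y|^2$ and $\overline YX$ is a double integral of $\ell^2e^{i\Delta}$ against two kernels, where $\Delta=\vt(\theta-\tau\sigma)-\vt(\theta-\tau\sigma')$. Write
\[
\ell^2e^{i\Delta}-1=i\Delta+\big(\ell^2-1-\tfrac12\Delta^2\big)+\text{remainder},
\]
and split $h=h_1+h_2+h_3$ accordingly, with $h_j=(g_j,a_j)$. For fixed $R$, the term $h_1$ is linear in $\vt$, and $h_2$ is quadratic by \eqref{ell}. The remainder equals $i(\ell^2-1)\Delta+O((\ell^2-1)\Delta^2+|\Delta|^3)$. Observe that $\av\Delta=0$ and $\av{\Delta^2}^2\leq\av{\Delta^4}\leq2\eta\av{|\Delta|^3}$. So Lemma~\ref{cubic} and \eqref{weights} give, on each circle $r=\text{const}$,
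\begin{equation}\label{h23}
\av{h_1}=0,\qquad \|h_2+h_3\|\leq W^Co(\cN),\qquad|\av{h_3}|\leq W^Co(\cN^2).
\end{equation}
From \eqref{XY}, the Fourier coefficients of $h_1$ satisfy
\begin{equation}\label{h1}
\begin{split}
|(g_1)_k|&\leq CW^C\min(|k|\tau,e^{-|k|\tau})\,|\vt_k|,\\
|(a_1)_k|&\leq CW^C\min(|k|/R,R/|k|)\,|\vt_k| .
\end{split}
\end{equation}
Let $\varrho=\phi^2+\phi'^2$. By Lemma~\ref{disk}(a), $r\varrho$ is bounded for $t\leq1$ and has bounded $W$-moments. Since $\tau\geq t/R$, we deduce
\begin{equation}\label{h1L2}
\int W^C|h_1|^2\varrho\,d\nu\leq C[\vt]^2 .
\end{equation}

The integrand in \eqref{F} is a Hermitian form $\cA(h)[U,U]$ in $(U,\nabla U)$. Expand it in powers of $h$, as
\[
\cA(h)=\cA_0+\cA_1(h)+\cA_2(h,h)+O(W^C|h|^3),
\]
and put $\cF_0(U)=\int\cA_0[U,U]\,d\nu$. Define
\[
\cQ(\vt,V)=\cF_0(V)+\int\Big(\big(\cA_1(h_2)+\cA_2(h_1,h_1)\big)[\phi,\phi]+2\Real\cA_1(h_1)[\phi,V]\Big)d\nu .
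\]

\begin{lemma}\label{expand}
If $\|V\|_*=O(\cN)$, then $\cF(\phi+V)=\cQ(\vt,V)+o(\cN^2)$.
\end{lemma}

\begin{proof}
Since $\phi$ is an eigenfunction, $\cF_0(\phi+V)=\cF_0(V)$. The terms of total degree three or more in $(h,V)$ are bounded by
\[
C\eta\int W^C\big(|h|^2\varrho+|V|^2+|\nabla V|^2\big)d\nu ,
\]
which is $o(\cN^2)$ by \eqref{h23} and \eqref{h1L2}. The same estimates let us replace $h$ by $h_1$ in the terms of degree two. The term $\int\cA_1(h)[\phi,\phi]\,d\nu$ involves only the angular mean of $h$. There we may replace $h$ by $h_2$, by \eqref{h23}.
\end{proof}

\section{\bf Proof of Theorem~\ref{convex}: the second-order term}\label{second}

For fixed $R$, $R_0$ and $m$, the expression $\cQ$ is a rotation-invariant real quadratic form in $(\vt,V)$. It therefore splits into a sum over the frequency pairs $\pm k$. In the next lemma $\vt$ denotes any real function with frequencies $\pm k$ only.

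\begin{lemma}\label{frequency}
Given $M>0$, one can choose $\delta$ and $c>0$ so that the following holds for large $R$. For each $k\geq1$ there is a function $V$ with frequencies $\pm k$ and $\|V\|_*\leq C_M[\vt]$, such that
\[
\cQ(\vt,V)\leq\begin{cases}-M[\vt]^2&\text{if }k\leq\delta R_0,\\-c[\vt]^2&\text{if }k>\delta R_0.\end{cases}
\]
Also $\cQ(\vt,0)\leq C[\vt]^2$ when $k\leq\delta R_0$.
\end{lemma}

\begin{proof}
Put $x=k/R$.

\emph{Long waves: $k\leq\delta R_0$.} Here $\ell=1$, $[\vt]=\|\vt'\|/R$ and $|\Delta|\leq CW|\sigma-\sigma'|\,[\vt]$. Hence $\cQ(\vt,0)\leq C[\vt]^2$.

Both multipliers in \eqref{XY} equal $1-k\tau+O(e^\tau k^2\tau^2)$. So the linear parts of $X$ and $Y$ are $i\vt-\tau\vt'+O(W^Cx[\vt])$, and
\[
g_1=-2\tau\vt'\,\Id+O(W^Cx[\vt]).
\]
Take $V=M'\phi\,\vt'/R$, with $M'>0$. This function is real, so $\cF_0(V)\leq CM'^2x^2[\vt]^2$. A perturbation $g_1=e\,\Id$ leaves $Jg^{-1}$ unchanged, and gives
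\[
\Real\cA_1(h_1)[\phi,V]=(2a_1p-\mu e)\phi V .
\]
For $e=-2\tau\vt'$ and bounded $t$, we have $e=(-2t+o(1))\vt'/R$, $a_1=(-t^2+o(1))\vt'/R$ and $p\to t-\xi_0$. Lemma~\ref{disk}(a) and \eqref{moment} now give
\[
\cQ(\vt,V)\leq\Big(C-\tfrac23\phi_0(0)^2M'+o(1)M'+C\delta M'+C\delta^2M'^2\Big)[\vt]^2 .
\]
Choose first $M'$ large and then $\delta$ small.

\emph{Short waves: $k>\delta R_0$.} By rotation and homogeneity we may take $\vt=\cos k\theta$. Then $[\vt]^2$ is comparable to $1/x$, with constants depending on $\delta$. We evaluate $\cQ$ by computing one energy in two coordinate systems.

Hold $R$, $m$ and $k$ fixed, and let $\e\to0$. The function $\zeta=\ell_\e e^{i\e\vt}$ defines a closed curve, which we take to be centered at $0$. Choose $\ell_\e$ so that the enclosed domain $\Omega_\e$ has area $\pi R^2$. By \eqref{isop}, $\ell_\e^2=1+\e^2\varpi_k/2+O(\e^3)$, which agrees with \eqref{ell} to second order. In ordinary polar coordinates $(r,\varphi)$, the boundary is $r=R+\e H+O(\e^2)$, where
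\[
H=-\frac{Rk}{k^2-1}\sin k\varphi=H_+e^{ik\varphi}+H_-e^{-ik\varphi}.
\]
Continue $\phi$ past $r=R$ as a solution of its differential equation. For a constant $c_*>0$ and real functions $f_\pm\in C_c^\infty(\R)$ with $f_\pm(0)=1$, put
\[
Z=c_*\phi(R)\sum_\pm\pm H_\pm f_\pm(R-r)e^{\pm ik\varphi},\qquad \widetilde U=\phi+\e Z .
\]
Consider the energy
\[
\mathcal E=\int_{\Omega_\e}\Big(|\widetilde U_r|^2+|p\widetilde U-i\widetilde U_\varphi/r|^2-\mu|\widetilde U|^2\Big)d\nu .
\]

Its terms of degree $0$ and $1$ in $Z$ integrate to zero over $D_R$, so they come only from the region between the two boundaries. Recall that $\phi'(R)=0$ and that the areas agree. With $p$ and $p'$ evaluated at $R$, these terms contribute
\[
\e^2R\phi(R)^2pp'\av{H^2}\qquad\text{and}\qquad2\e^2R\phi(R)^2|H_+|^2\sum_\pm\pm c_*(p^2-\mu\pm px),
\]
up to $O(\e^3)$. Adding $\e^2\cF_0(Z)$ gives
\begin{equation}\label{hadamard}
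\mathcal E=\e^2R\phi(R)^2|H_+|^2\big(2pp'+4c_*px+c_*^2s_R\big)+O(\e^3),
\end{equation}
where
\[
s_R=\sum_\pm\int_0^R\Big(f_\pm'(t)^2+\big((p(r)\pm k/r)^2-\mu\big)f_\pm(t)^2\Big)\frac rR\,dt .
\]

As $R\to\infty$ with $x$ bounded, the bracket in \eqref{hadamard} approaches $2\xi_0-4c_*\xi_0x+c_*^2s$, with $s$ as in \eqref{sdef}. Lemma~\ref{riccati} and the choice $c_*=1/x$ make this limit negative. By continuity, finitely many choices of $(c_*,f_\pm)$ serve for all $x$ in a compact subinterval of $(0,\infty)$. For large $x$, take $f_\pm(t)=f(xt)$ with a fixed cutoff $f$. Then $s_R\leq Cx$, so a small fixed $c_*$ makes the bracket at most $-cx$.

Now $|H_+|$ is comparable to $1/x$, and $R\phi(R)^2\to\phi_0(0)^2$. So in all cases the coefficient of $\e^2$ in \eqref{hadamard} is at most $-c/x$, and $\|Z\|_*^2\leq C_\delta/x$.

Next we pull $\widetilde U$ back by the map $\Phi_\e$ associated with $\zeta$, which fixes the origin. The $1$-forms $\Phi_\e^*(rp\,d\varphi)$ and $r(p+a)\,d\theta$ both have differential $-J\,dx$ and boundary integral $2\pi m-\pi R^2$. Their difference is therefore $d\chi$, for a function $\chi$ on the punctured disk with mean zero on $\partial D_R$. Hence $\mathcal E=\cF(e^{i\chi}\,\widetilde U\circ\Phi_\e)$.

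Let a dot denote the $\e$-derivative at $0$. In the norm $\|\cdot\|_*$,
\[
e^{i\chi}\,\widetilde U\circ\Phi_\e=\phi+\e V+O(\e^2),\qquad V=Z+\dot\Phi\cdot\nabla\phi+i\dot\chi\phi .
\]
The origin causes no difficulty, since $\phi$ vanishes there to order $m$. The function $V$ has frequencies $\pm k$. Because $\phi$ is a null vector of $\cF_0$, the $O(\e^2)$ term does not affect $\cF$ at second order. So $\mathcal E=\e^2\cQ(\vt,V)+O(\e^3)$, and comparison with \eqref{hadamard} gives $\cQ(\vt,V)\leq-c/x$.

It remains to bound $V$. The formula for $\Phi$ gives $|\dot\Phi|+|D\dot\Phi|\leq C_\delta We^{-k\tau/2}$, and \eqref{h1} gives $|\dot a|\leq CW^C/x$. Differentiating the equation for $d\chi$, we get
\[
|\nabla\dot\chi|\leq C_\delta W^C(e^{-k\tau/2}+1/x).
\]
The same bound holds for $\dot\chi$, since its frequencies are $\pm k$ and $r/k\leq1/x$. Also $|\phi''|\leq CW^2\sqrt\varrho$. Integrating as in \eqref{h1L2} gives $\|V-Z\|_*^2\leq C_\delta/x$.
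\end{proof}

\subsection*{Completion of the proof}
Return to the function $\vt$ belonging to $\Omega$. By Lemma~\ref{geometry}, there is a constant $c_0>0$, depending only on $n$ and $\kappa$, such that
\begin{equation}\label{slack}
(G^\kappa-1)S(D_{R_0})\geq c_0\|\vt\|_{-1}^2 .
\end{equation}
Take $M=1+C_1^2/(2c_0)$, with $C_1$ from \eqref{compare}, and take $\delta$ from Lemma~\ref{frequency}.

Choose active triples $(m_i,\mu_i,\phi_i)$, $i=1,\dots,n$, with $\sum\mu_i=\Sigma(R,\alpha)$ and the $m_i$ distinct. For each $i$, let $V_i$ be the sum of the functions from Lemma~\ref{frequency} over all $k>K$. Distinct frequencies are orthogonal, so $\|V_i\|_*=O(\cN)$. The frequencies $|k|\leq K$ contribute only $O(\cN^2/R^2)$ to $[\vt]^2$, and hence to $\cQ$. Thus Lemmas~\ref{expand} and \ref{frequency} give
\begin{equation}\label{diag}
\cF_i(\phi_i+V_i)\leq-M[\vt_{lo}]^2-c[\vt_{hi}]^2+o(\cN^2),
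\end{equation}
where $\cF_i$ is the functional \eqref{F} for the $i$th triple.

Let $u_i\in H^1(\Omega)$ be the transplant of $\phi_i+V_i$. Write $\mathsf N$ for the Gram matrix of the $u_i$, and write their energy matrix as $\mathsf N\operatorname{diag}(\mu_i)+\mathsf E$. The diagonal entries of $\mathsf E$ are estimated by \eqref{diag}.

We claim that all entries of $\mathsf N-\Id$ and $\mathsf E$ are $o(\cN)$. Indeed, the terms of degree zero in $(h,V)$ vanish, since the $\phi_i$ are eigenfunctions with distinct $m_i$. The terms linear in the $V_i$ vanish because $|m_i-m_l|\leq K$. For the same reason, the terms linear in $h_1$ involve only frequencies $|k|\leq K$, and so are $O(\cN/R)$ by \eqref{h1}. Everything else is $o(\cN)$ by \eqref{h23} and \eqref{h1L2}.

The Rayleigh--Poincar\'e principle now gives
\[
S(\Omega)\leq\Sigma(R,\alpha)+\tr(\mathsf N^{-1}\mathsf E)=\Sigma(R,\alpha)+\tr\mathsf E+o(\cN^2).
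\]
Insert \eqref{compare} and \eqref{diag}, and use the choice of $M$. We find
\[
S(\Omega)-S(D_{R_0})\leq\frac{c_0}2\|\vt\|_{-1}^2-\min(1,c)[\vt]^2+o(\cN^2).
\]
Far enough along the sequence, the right side is strictly less than $c_0\|\vt\|_{-1}^2$. By \eqref{slack}, this contradicts \eqref{contra}. \qed

\section{\bf Proof of Theorem~\ref{linear}}

Let $\Pi=i\nabla+F=(\Pi_1,\Pi_2)$, so that $[\Pi_1,\Pi_2]=iB$, and let $\vec n$ be the unit normal to $\partial D$, as a row vector. For a positive definite symmetric matrix $g$, let $\mathcal S(g)$ be the sum of the first $n$ eigenvalues of the form
\[
\int_D(\Pi u)\,g\,(\Pi u)^\dagger\,dx+\sigma\int_{\partial D}(\vec n\,g\,\vec n^\dagger)^{1/2}|u|^2\,ds .
\]
The boundary term is omitted in the Dirichlet and Neumann cases. A change of variable and of gauge gives $E(T)=\mathcal S(b^2T^{-1}T^{-\dagger})$, and this matrix has trace $2$. The form is concave in $g$, so $\mathcal S$ is concave by the Rayleigh--Poincar\'e principle.

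We claim that $\mathcal S$ is strictly concave on the matrices of trace $2$. If not, it is affine on a segment with distinct endpoints $g_0,g_1$. A minimizing subspace $\mathcal V$ for the midpoint is then minimizing for both endpoints. So $\mathcal V$ is spanned by eigenfunctions of each of the two problems. In particular, it consists of smooth functions, and is invariant under both differential operators $H_l=\sum_{j,k}(g_l)_{jk}\Pi_j\Pi_k$.

Diagonalize $g_0$ and $g_1$ simultaneously. This produces real linear combinations $P_1,P_2$ of $\Pi_1,\Pi_2$ such that
\[
H_0=P_1^2+P_2^2,\qquad H_1=c_1P_1^2+c_2P_2^2,\qquad[P_1,P_2]=iB',
\]
with $c_1\neq c_2$ and $B'\neq0$. Thus $P_1^2$ and $P_2^2$ each preserve $\mathcal V$. But
\[
\big[P_1^2,[P_1^2,P_2^2]\big]=2iB'\,[P_1^2,P_1P_2+P_2P_1]=-8B'^2P_1^2 .
\]
So $P_1^2$ is a commutator on the finite-dimensional space $\mathcal V$, and has trace zero there. The same applies to $P_2^2$. Hence $\mathcal S(g_0)=\tr(H_0|_{\mathcal V})=0$, contradicting positivity of the eigenvalues. This proves the claim.

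For each rotation $U$ preserving $D$ we have $\mathcal S(UgU^\dagger)=\mathcal S(g)$. When $\tr g=2$, the average of $UgU^\dagger$ over a rotation group of order at least $3$ is $\Id$ \cite[Lemma~4.1]{LLR}. Strict concavity now shows that $\Id$ is the unique maximizer among matrices of trace $2$, and that $\mathcal S$ decreases strictly along each ray from $\Id$ in that set.

Finally, $b^2T^{-1}T^{-\dagger}=\Id$ exactly when $T$ is a multiple of an orthogonal map. For $T=e^{sS}$ the matrix is $2e^{-2sS}/\tr e^{-2sS}$, which moves outward along a ray as $s$ increases. \qed

\section{\bf Proof of Corollary~\ref{cor}}

Since $A^3/I=2\pi A/G$ and \eqref{functional} is scale invariant, part (i) is Theorem~\ref{convex} with $\kappa=1$. For part (ii), apply Theorem~\ref{linear} with $B=\beta/A(D)$. By \cite[Lemma~5.3]{LS11}, the factor $b^2$ is the ratio of the values of $A^3/I$ on $T(D)$ and on $D$. \qed

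\section{\bf Proof of Proposition~\ref{dirichlet}}

We use Rayleigh's boundary perturbation. It was carried out formally for the magnetic ground state in \cite{LS15}, and for nonmagnetic sums by Baur \cite{Ba}.

Let $\Omega_\e=\{r<1+\e\cos k\theta\}$, and hold the field at $B=\beta/\pi$ for the moment. Consider the eigenfunctions $\phi(r)e^{im\theta}$ of the unit disk with eigenvalue $\lambda\leq\lambda_n$, normalized by $\int_0^1\phi^2r\,dr=1$. Take $k\geq2$ larger than twice every $|m|$ that occurs. Each such $\lambda$ is then simple within its symmetry class under rotation by $2\pi/k$, and so continues analytically in $\e$.

Let $f_\pm(r)e^{i(m\pm k)\theta}$ be the regular solutions at energy $\lambda$ with $f_\pm(1)=1$. The first-order correction to the eigenvalue vanishes, and the correction to the eigenfunction is $-\frac12\phi'(1)\sum_\pm f_\pm e^{i(m\pm k)\theta}$. Expand the boundary condition to second order and use $\phi''(1)=-\phi'(1)$. This shows that the $e^{im\theta}$ component of the second-order correction has boundary value $\frac14\phi'(1)(1+f_+'(1)+f_-'(1))$. Green's formula then gives
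\[
\lambda(\e)=\lambda+\tfrac14\phi'(1)^2\big(1+f_+'(1)+f_-'(1)\big)\e^2+O(\e^3).
\]
Here $\phi'(1)\neq0$, and for large $k$,
\begin{align*}
f_\pm'(1)&=\int_0^1\Big(f_\pm'^2+\Big(\Big(\frac{m\pm k}r-\frac{Br}2\Big)^2-\lambda\Big)f_\pm^2\Big)r\,dr\\
&\geq\int_0^1\Big(f_\pm'^2+\frac{k^2f_\pm^2}{16r^2}\Big)r\,dr\geq\frac k4 .
\end{align*}
So the eigenvalue sum rises by at least $ck\e^2+O(\e^3)$. Meanwhile $A$, $G^\kappa$ and the field $\beta/A$ change by $O(\e^2)$, with constants independent of $k$, and the eigenvalues are uniformly Lipschitz in the field. Choose $k$ large, and then $\e$ so small that $\Omega_\e$ is convex and the $O(\e^3)$ terms are negligible. \qed

\end{document}
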